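\documentclass[a4paper,reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=0.8in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
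\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\allowdisplaybreaks

\title{Hook resolutions and the cohomology of Hecke algebras\\ of types $B$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benson, Erdmann and Mikaelian computed the cohomology of the Iwahori--Hecke algebras of type $A$ at a primitive $e$th root of unity in characteristic zero, and that of the algebras of types $B$ and $D$ when $e$ is odd. In this paper, we treat the remaining case of even $e$. We determine the dimension of every cohomology group, by means of a closed generating function, and we do the same for Ariki--Koike algebras of any level with arbitrary cyclotomic parameters. Joining induced hook modules by explicit homomorphisms, we construct a resolution of the trivial module, and we find all the differentials in its spectral sequence by comparing it with exact sequences of hook modules in level one.
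\end{abstract}

\section{Introduction}

One of the first homological questions about a finite group is to compute its cohomology. An Iwahori--Hecke algebra $\sH$ over a field $\F$ also has a trivial module, so the same question can be asked of $H^*(\sH):=\Ext^*_{\sH}(\F,\F)$. In characteristic zero it is of most interest when the parameter $q$ is a primitive $e$th root of unity, with $e\geqslant2$, and we work in this setting throughout.

The answer for the Hecke algebra $\sA_n$ of the symmetric group $\mathfrak S_n$ is due to Benson, Erdmann and Mikaelian \cite{BEM}. They showed that restriction to a parabolic subalgebra gives an isomorphism
\[
H^*(\sA_n)\cong\bigl(H^*(\sA_e)^{\otimes m}\bigr)^{\mathfrak S_m},\qquad m=\lfloor n/e\rfloor,
\]
where $H^*(\sA_e)$ has Poincar\'e series $(1+t^{2e-3})/(1-t^{2e-2})$. This theorem underlies Linckelmann's work on Hochschild cohomology \cite{Lin} and the support varieties of Nakano and Xiang \cite{NX}.

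Types $B_n$ and $D_n$ are also treated in \cite{BEM}, but only for odd $e$. In that case there are Morita equivalences, such as that of Dipper and James \cite{DJ}, which reduce the problem to type $A$. They are not available for even $e$, and to our knowledge the cohomology has remained unknown. What is known for all $q$ is homological stability. Hepworth \cite{Hep} proved it in type $A$ and asked for the stable homology, and Moselle \cite{Mos} proved it in type $B$. These results compare different ranks in low degrees, without computing the groups.

The algebras of type $B$ are the level two members of the family introduced by Ariki and Koike \cite{AK}. We compute the cohomology groups for this whole family (Theorems \ref{thm:I} and \ref{thm:II}), and then for type $D$ (Theorem \ref{thm:D}). For example, in type $B_n$ with equal parameters and $e$ even, the Poincar\'e series of the cohomology is the coefficient of $x^n$ in
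\[
\prod_{k\geqslant0}\prod_{i\geqslant1}
\frac{(1+x^et^{2ek+(2e-2)i-1})(1+x^et^{2ek+(2e-2)i+1})}{(1-x^et^{2ek+(2e-2)i})^2}
\cdot\sum_{r\geqslant0}x^r\prod_{i=1}^{\lfloor 2r/e\rfloor}\frac{1+t^{ie-1}}{1-t^{ie}}.
\]
We also find the stable cohomology, and a generating set for the cohomology ring of an Ariki--Koike algebra. We do not determine the relations among these generators.

Our use of exact sequences of hook modules is suggested by Sutton's study \cite{Sut} of the Specht modules labelled by hook bipartitions $((n-m),(1^m))$, which extends Peel's work \cite{Peel} on hooks. For a bicharge $(\kappa_1,\kappa_2)$ with $n\equiv\kappa_2-\kappa_1+1\pmod e$, she joins these modules by homomorphisms that move a node from the arm to the leg. She proves that the resulting sequence is exact by following the position of the entry $n$, and she compares it with sequences of hook modules in level one. We work with similar modules, induced from an arm, a leg and a second arm. They form a resolution of the trivial module for every $n$, and Sutton's congruence reappears as the condition under which its level one quotient breaks into pieces. Her special case $\kappa_2\equiv\kappa_1-1$ is special for us too. Two further ideas are borrowed. The rows of our resolution are Koszul complexes, like those used by Chan \cite{Chan} for graded Hecke algebras, and the way they are stacked is modelled on Tate's resolution over a hypersurface \cite{Tate}.

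We fix notation in Section \ref{sec:hecke}, and collect what we need from type $A$ in Section \ref{sec:A}. The resolution is built in Section \ref{sec:res}. In Section \ref{sec:ss} we study its spectral sequence, together with that of its level one quotient. Section \ref{sec:coh} contains the computation of the cohomology, which falls into two cases according to the parameters, and ends with type $D$.

\section{Hecke algebras}\label{sec:hecke}

Let $\F$ be a field of characteristic zero and let $q\in\F$ be a primitive $e$th root of unity, where $e\geqslant2$. We put $[j]:=1+q+\dots+q^{j-1}$ and $\omega:=2e-2$. Congruences between integers are taken modulo $e$.

\subsection{Ariki--Koike algebras}

Fix a monic polynomial $g$ over $\F$ of degree $l-1$. The \emph{Ariki--Koike algebra} $\sH_n$ of level $l$ is generated by $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B_n$ and
\[
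(T_0-1)g(T_0)=0,\qquad (T_i-q)(T_i+1)=0\quad(1\leqslant i<n).
\]
We set $\sH_0:=\F$. On the \emph{trivial module} $\F$, the generator $T_0$ acts as $1$ and the others act as $q$. Any non-zero cyclotomic parameter can be made equal to $1$ by rescaling $T_0$, so this normalisation is harmless. For $g=1$ we obtain the algebra $\sA_n$ of type $A$. It is both the subalgebra of $\sH_n$ generated by $T_1,\dots,T_{n-1}$ and the quotient under the map $\pi:T_0\mapsto1$. On its module $\sgn$, each $T_i$ with $i\geqslant1$ acts as $-1$.

The elements $L_1:=T_0$ and $L_{i+1}:=q^{-1}T_iL_iT_i$ commute with one another, and $L_i$ acts on $\F$ as $q^{i-1}$. For $i\geqslant 1$ and a polynomial $f$ in these elements,
\begin{equation}\label{eq:bern}
T_if=f^{s_i}T_i+(q-1)L_{i+1}\frac{f-f^{s_i}}{L_{i+1}-L_i},
\end{equation}
where $s_i$ exchanges $L_i$ and $L_{i+1}$. Symmetric polynomials in $L_1,\dots,L_n$ are central. By \cite{AK}, the elements $L_1^{a_1}\cdots L_n^{a_n}T_w$ with $0\leqslant a_i<l$ and $w\in\mathfrak S_n$ form a basis of $\sH_n$. Together with \eqref{eq:bern}, this shows that $\sH_n$ is free as a right module over the parabolic subalgebra $\sH_j\otimes\sA_s\otimes\sA_u$ whenever $j+s+u=n$.

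We define
\[
Z:=\{j\in\mathbb Z/e\mathbb Z\mid g(q^j)=0\},\qquad c_j:=[j+1]\,g(q^j),
\]
and we call an integer $i$ \emph{critical} if $c_{i-1}=0$, that is, if $i\equiv0$ or $i-1\in Z$.

\subsection{Symmetrisers}

Let $x_{a,b}:=\sum_wT_w$ and $y_{a,b}:=\sum_w(-q)^{-\ell(w)}T_w$, where $w$ runs over the permutations of $\{a,\dots,b\}$. Let $m_j:=x_{1,j}\,g(L_1)\cdots g(L_j)$, which spans a two-sided ideal of $\sH_j$ affording the trivial module. We also put
\[
X_j:=\sum_{i=1}^{j+1}T_i\cdots T_j,\qquad \theta_j:=X_j\,g(L_{j+1}),\qquad
Y_{a,b}:=\sum_{i=a}^b(-q)^{i-b}T_i\cdots T_{b-1},
\]
where empty products equal $1$. Then $m_{j+1}=\theta_jm_j$ and $y_{a,b}=Y_{a,b}\,y_{a,b-1}$, and $\theta_j$ acts on $\F$ as $c_j$.

We say that a vector $v$ in an $\sH_n$-module is \emph{$j$-trivial} if $\sH_j$ acts on it as on $\F$. It is \emph{symmetric} on $[a,b]$ if $T_iv=qv$ for $a\leqslant i<b$, and \emph{alternating} on $[a,b]$ if $T_iv=-v$ for these $i$.

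\begin{lem}\label{lem:sym}
\begin{enumerate}
\item If $v$ is $j$-trivial, then $\theta_jv$ is $(j+1)$-trivial, $\theta_j(L_{j+1}-q^j)v=0$, and $\theta_{j+1}\theta_jv\in\sH_n(1+T_{j+1})v$.
\item If $v$ is symmetric on $[1,j]$, then $X_jv=q^j\sum_{i=1}^{j+1}T_i^{-1}\cdots T_j^{-1}v$.
\item If $v$ is alternating on $[a,b-1]$, then $Y_{a,b}v$ is alternating on $[a,b]$, we have $Y_{a,b+1}Y_{a,b}v\in\sH_n(T_b-q)v$, and
\begin{equation}\label{eq:YL}
Y_{a,b}L_bv=q^{a-b}\sum_{i=a}^b(-1)^{b-i}L_iT_i\cdots T_{b-1}v.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
By freeness, the modules induced from the three characters in question are the left ideals generated by $m_j$, $x_{1,j}$ and $y_{a,b-1}$. So we may take $v$ to be one of these elements. The first part follows from $\theta_jm_j=m_{j+1}$, from $m_{j+1}L_{j+1}=q^jm_{j+1}$, and from the fact that $m_{j+2}$ is a left multiple of $(1+T_{j+1})m_j$. The first two claims of the third part are proved in the same way.

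If $w_0$ is the longest permutation of $\{a,\dots,b\}$, then we have the standard identities
\[
x_{a,b}=q^{\ell(w_0)}\sum_wT_{w^{-1}}^{-1},\qquad y_{a,b}=q^{-\ell(w_0)}\sum_w(-q)^{\ell(w)}T_{w^{-1}}^{-1}.
\]
The first gives the second part of the lemma. The other gives $Y_{a,b}v=q^{a-b}\sum_i(-q)^{b-i}T_i^{-1}\cdots T_{b-1}^{-1}v$. Replacing $v$ with $L_bv$ and using $T_i^{-1}L_{i+1}=q^{-1}L_iT_i$, we obtain \eqref{eq:YL}.
\end{proof}

\subsection{Restriction and transfer}\label{ss:transfer}

Let $\sB\subseteq\sC$ be algebras with $\sC$ free as a right $\sB$-module, and let $M$ and $N$ be $\sC$-modules with $M$ one-dimensional. We identify $\Ext^*_{\sC}(\sC\otimes_{\sB}M,N)$ with $\Ext^*_{\sB}(M,N)$. Three kinds of homomorphism will occur.
\begin{itemize}
\item The natural surjection $\sC\otimes_{\sB}M\to M$ induces the restriction map $\res$.
\item A homomorphism $M\to\sC\otimes_{\sB}M$ of the form $1\mapsto\theta\otimes1$ induces a \emph{transfer} map $\tau$. The composite $\tau\circ\res$ is the scalar by which $\theta$ acts on $M$.
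\item If $c\in\sC$ centralises $\sB$, then the endomorphism $1\otimes1\mapsto c\otimes1$ induces the map given by the action of $c$ on $N$.
\end{itemize}
We use the K\"unneth formula without comment. Inner automorphisms act trivially on $\Ext$, so we need not distinguish between restrictions to conjugate parabolic subalgebras of $\sA_n$. We write
\[
\cM_n:=H^*(\sH_n),\qquad \cU_n:=H^*(\sA_n),\qquad \cV_n:=\Ext^*_{\sA_n}(\sgn,\F),
\]
with the convention that these spaces are zero for $n<0$.

\section{Hook modules in type $A$}\label{sec:A}

The results of this section concerning $\cU_n$ are due to Benson, Erdmann and Mikaelian \cite{BEM}. We include proofs because we also need $\cV_n$.

\subsection{An exact sequence of hook modules}

For $0\leqslant i\leqslant n$, let $\Lambda^n_i:=\sA_n\otimes_{\sA_i\otimes\sA_{n-i}}(\F\boxtimes\sgn)$, with generator $\lambda_i$. By Lemma \ref{lem:sym} with $g=1$, the maps $d:\lambda_{i+1}\mapsto X_i\lambda_i$ make these modules into a complex $\Lambda^n$. This is the usual Koszul complex. Here and in Section \ref{sec:res}, we write
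\[
C_i:=T_{n-1}T_{n-2}\cdots T_i,\qquad C_n:=1.
\]
Thus $\sA_n=\sum_i\sA_{n-1}C_i$. The element $C_i$ commutes with $\sH_{i-1}$, and $T_rC_i=C_iT_{r+1}$ for $i\leqslant r\leqslant n-2$.

\begin{lem}\label{lem:koszul}
The complex $\Lambda^n$ is exact for $n\geqslant1$.
\end{lem}

\begin{proof}
The subspace $B:=\sum_{i\geqslant1}\sA_{n-1}C_i\lambda_i$ has dimension at most $2^{n-1}$. Since $d(C_{i+1}\lambda_{i+1})\in\pm\lambda_i+B$, we have $\Lambda^n=B+dB$. As $\dim\Lambda^n=2^n$, the sum is direct and $d$ is injective on $B$.
\end{proof}

\subsection{Cohomology with trivial and sign coefficients}

Put $W:=\cU_e$ and $W':=\cV_e$. For a graded space $V$, we let $V\langle k\rangle$ denote $V$ with its degrees raised by $k$. We let $\Sym^mV$ denote the invariants of $\mathfrak S_m$ in $V^{\otimes m}$, where the action includes the Koszul signs.

\begin{prop}\label{prop:A}
Let $n=me+r$ with $0\leqslant r<e$.
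\begin{enumerate}
\item The Poincar\'e series of $W$ and $W'$ are $(1+t^{\omega-1})/(1-t^\omega)$ and $t^{e-2}(1+t)/(1-t^\omega)$. There is a class $\xi\in W$ of degree $\omega$ that acts injectively on both.
\item Restriction to $\sA_e^{\otimes m}$ identifies $\cU_n$ with $\Sym^mW$.
\item If $r\geqslant2$, then $\cV_n=0$. Otherwise, restriction identifies $\cV_n\langle me\rangle$ with $\Sym^m(W'\langle e\rangle)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $0<i<e$, the module $\Lambda^e_i$ is self-dual, and it is projective because it is induced from a semisimple subalgebra. Splicing $\Lambda^e$ with its dual gives projective resolutions of period $\omega$, with terms
\[
\Lambda^e_{e-1},\dots,\Lambda^e_1,\Lambda^e_1,\dots,\Lambda^e_{e-1},\dots\quad\text{for }\F,\qquad
\Lambda^e_1,\dots,\Lambda^e_{e-1},\Lambda^e_{e-1},\dots,\Lambda^e_1,\dots\quad\text{for }\sgn.
\]
The space $\Hom(\Lambda^e_i,\F)$ is one-dimensional for $i=e-1$ and zero for $0<i<e-1$. Each differential $\Lambda^e_{e-1}\to\Lambda^e_{e-1}$ factors through $\F$, which is not projective, so it induces zero on $\Hom(-,\F)$. This proves the first part, with $\xi$ the periodicity class.

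Now let $M$ be $\F$ or $\sgn$, and put $\epsilon_w:=1$ or $\epsilon_w:=(-q)^{-\ell(w)}$ accordingly. Let $\sB:=\sA_e^{\otimes m}$, and let $\tau$ be the transfer defined by $\sum_w\epsilon_wT_w$, summed over the minimal left coset representatives of $\mathfrak S_e^m$ in $\mathfrak S_n$. Then $\tau\circ\res$ is the value of $[n]!/[e]!^m$ at $q^{\pm1}$, which is $m!\,[r]!$ up to a power of $q$, and so is non-zero. Hence $\res$ is injective and has the same image as $\res\circ\tau$.

The map $\res\circ\tau$ is induced by the endomorphism $1\otimes1\mapsto\sum_w\epsilon_wT_w\otimes1$ of $\sA_n\otimes_{\sB}M$. We split this sum according to double cosets. The contribution of a double coset that does not normalise $\mathfrak S_e^m$ factors through the transfer from a proper parabolic subalgebra of $\sB$. Such a transfer is zero. Indeed, for a proper parabolic subalgebra of $\sA_e$ the $\Ext$ groups lie in degree zero, where the transfer either has zero target or is a multiple of $[e]=0$.

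The other double cosets are indexed by pairs $(\sigma,\sigma')\in\mathfrak S_m\times\mathfrak S_r$, and their minimal elements $w$ have length $e^2\ell(\sigma)+\ell(\sigma')$. Each contributes $\epsilon_wq^{\ell(w)}$ times the permutation $\sigma$ of the tensor factors. So $\res\circ\tau=[r]!\sum_\sigma\sigma$ for $M=\F$, whereas $\res\circ\tau=\sum_{\sigma'}(-1)^{\ell(\sigma')}\sum_\sigma(-1)^{e\ell(\sigma)}\sigma$ for $M=\sgn$. The last two parts follow.
\end{proof}

Let $\xi_n\in\cU_n$ be the class corresponding to $\xi^{\otimes m}$. Let $\tau'_s:\cV_s\to\cV_{s+1}$ be the transfer defined by $Y_{1,s+1}$. For $m\geqslant1$, let $\kappa:\cV_{me}\to\cV_{me-e}$ be the contraction of one tensor factor with a non-zero functional on the lowest degree part of $W'$.

\begin{cor}\label{cor:A}
\begin{enumerate}
\item The map $\res:\cU_n\to\cU_{n-1}$ is bijective if $n\not\equiv0$. If $n=me$, it is surjective with kernel $\Sym^m(W^{>0})$.
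\item If $s\equiv0$, then $\res:\cV_{s+1}\to\cV_s$ and $\tau'_s$ are bijective. If $s\not\equiv0$, then $\tau'_s=0$.
\item The map $\kappa$ is surjective, and its kernel is the $\cU_{me}$-submodule given by $\Sym^m(W'^{>e-2}\langle e\rangle)$.
\item Let $j+s+u=n$. Then $\xi_n$ acts on $\cU_j\otimes\cV_s\otimes\cU_u$ injectively if $j\equiv s\equiv0$, and as zero if $j\equiv-1$ and $s\equiv1$.
\end{enumerate}
\end{cor}

\begin{proof}
Contraction with the dual of a basis vector of even degree is surjective on symmetric powers. This gives the first and third parts. For the second, $\tau'_s\circ\res=\sum_{i=0}^sq^{-i}$ equals $1$ when $s\equiv0$. When $s\not\equiv0$ and $e\geqslant3$, one of $\cV_s$ and $\cV_{s+1}$ is zero. When $e=2$ and $s$ is odd, we have $\sgn=\F$, so $\res$ is surjective, while $\tau'_s\circ\res=0$.

In the last part, $\xi_n$ restricts to $\xi_j\otimes\xi_s\otimes\xi_u$ if $\lfloor j/e\rfloor+\lfloor s/e\rfloor+\lfloor u/e\rfloor=\lfloor n/e\rfloor$, and to zero otherwise.
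\end{proof}

\section{A resolution of the trivial module}\label{sec:res}

\subsection{Homomorphisms between induced hook modules}

For $j+s+u=n$, we define
\[
P_{j,s}:=\sH_n\otimes_{\sH_j\otimes\sA_s\otimes\sA_u}(\F\boxtimes\sgn\boxtimes\F),
\]
with generator $z_{j,s}$. Thus $z_{j,s}$ is $j$-trivial, alternating on $[j+1,j+s]$ and symmetric on $[j+s+1,n]$. From now on $u$ always denotes $n-j-s$. By Lemma \ref{lem:sym}, there are homomorphisms
\begin{align*}
\partial&:P_{j+1,s-1}\to P_{j,s},& z_{j+1,s-1}&\mapsto\theta_jz_{j,s},\\
\delta&:P_{j,s+1}\to P_{j,s},& z_{j,s+1}&\mapsto Y_{j+1,j+s+1}(L_{j+s+1}-q^j)z_{j,s}.
\end{align*}
We set $\partial=0$ on $P_{0,s}$ and $\delta=0$ on $P_{j,0}$.

\begin{lem}\label{lem:complex}
We have $\partial^2=0$, $\delta^2=0$ and $\delta\partial=q^{-1}\partial\delta$.
\end{lem}

\begin{proof}
The vector $\partial^2z_{j+2,s-2}=\theta_{j+1}\theta_jz_{j,s}$ is a multiple of $(1+T_{j+1})z_{j,s}=0$. With $m=j+s+1$, we have $\delta^2z_{j,s+2}=Y_{j+1,m+1}Y_{j+1,m}v$, where $v=(L_{m+1}-q^j)(L_m-q^j)z_{j,s}$. This is a multiple of $(T_m-q)v$, which is zero by \eqref{eq:bern}.

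Next, $\delta\partial z_{j+1,0}=\theta_j(L_{j+1}-q^j)z_{j,0}=0$. Finally, let $m=j+s+2$ and $z=z_{j,s+1}$. Separating the first term in \eqref{eq:YL} and in the definition of $Y_{j+1,m}$, we find that
\[
Y_{j+1,m}(L_m-q^j)z=q^{-1}Y_{j+2,m}(L_m-q^{j+1})z+(-q)^{-s-1}(L_{j+1}-q^j)T_{j+1}\cdots T_{m-1}z.
\]
We multiply on the left by $\theta_j$. The last term vanishes, since $T_{j+1}\cdots T_{m-1}z$ is $j$-trivial. What remains is $\delta\partial z_{j+1,s+1}=q^{-1}\partial\delta z_{j+1,s+1}$.
\end{proof}

We therefore obtain a complex $P=P(n)$ by placing $P_{j,s}$ in degree $2j+s$ and letting $d:=\partial+(-q)^{-j}\delta$ on $P_{j,s}$. The map $z_{0,0}\mapsto1$ is an augmentation $P\to\F$. For $n\geqslant1$, the rule $z_{j,s}\mapsto z_{j,s}$ defines a map $P(n-1)\to P(n)$ of augmented complexes of $\sH_{n-1}$-modules.

\subsection{Exactness}

As in Lemma \ref{lem:koszul}, we pair off vectors according to the position of $n$.

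\begin{thm}\label{thm:res}
If $l\geqslant2$, then $P$ is a resolution of $\F$.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Write $\sH':=\sH_{n-1}$, let $R$ be the image of $P(n-1)$ in $P$, and let
\[
B:=\sum_{j\geqslant1}\sH'C_jz_{j,s}+\sum_{s\geqslant1}\sum_{a=0}^{l-2}\sH'L_n^aC_{j+s}z_{j,s},
\]
where both sums run over all admissible $j$ and $s$. The summands are quotients of $P(n-1)_{j-1,s}$ and $P(n-1)_{j,s-1}$, respectively. Hence $\dim B\leqslant l\dim P(n-1)$. On the other hand, $\dim P(n)=(2l+1)^n$. It thus suffices to show that the $\sH'$-submodule $G:=R+B+dB$ is the whole of $P$. For then $P=R\oplus B\oplus dB$, where $R\cong P(n-1)$ and $B\oplus dB$ is exact.

Put $\sF_a:=\sum_{b\leqslant a}\sH'L_n^b\sA_n$, so that $\sF_{-1}=0$ and $\sF_{l-1}=\sH_n$. By \eqref{eq:bern}, $T_iL_i^a=qL_{i+1}^aT_i^{-1}-(q-1)\sum_{c=1}^{a-1}L_{i+1}^cL_i^{a-c}$ for $a\geqslant1$. Downward induction on $i$ gives
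\begin{equation}\label{eq:CL}
C_iL_i^a\in q^{n-i}L_n^aT_{n-1}^{-1}\cdots T_i^{-1}+\sF_{a-1}\qquad(a\geqslant1),
\end{equation}
with no error term when $a=1$. In particular, $C_mL_mv=L_nv$ if $v$ is symmetric on $[m,n]$. Expanding each factor $qT_r^{-1}=T_r-q+1$, we also have
\begin{equation}\label{eq:inv}
q^{n-i}T_{n-1}^{-1}\cdots T_i^{-1}\in C_i+\sum_{r>i}\sA_{n-1}C_r.
\end{equation}

We show by induction on $a\leqslant l-1$ that $\sF_az\subseteq G$ for every generator $z=z_{j,s}$. The vector $C_rz$ is a scalar multiple of $C_jz$, $C_{j+s}z$ or $z$, according as $r\leqslant j$, $j<r\leqslant j+s$ or $r>j+s$. So there are three vectors to consider. We treat each of them for all $j$ and $s$ before moving to the next.
\begin{enumerate}
\item \emph{The vector $L_n^az$, where $u\geqslant1$.} It lies in $R$ if $a=0$. Otherwise, let $m:=j+s+1$ and $b:=L_n^{a-1}C_mz_{j,s+1}\in B$. Since $\theta_{j-1}$ commutes with $L_n^{a-1}C_m$, we have $\partial b\in B$, and so $\delta b\in G$. Now $\delta b=L_n^{a-1}C_mY_{j+1,m}(L_m-q^j)z$, which we expand by \eqref{eq:YL}. For $i<m$, the element $L_i$ lies in $\sH'$ and commutes with $C_m$. Therefore
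\[
\delta b\in q^{-s}L_n^{a-1}C_mL_mz+\sF_{a-1}z=q^{-s}L_n^az+\sF_{a-1}z.
\]

\item \emph{The vector $L_n^aC_{j+s}z$, where $s\geqslant1$.} It lies in $B$ unless $a=l-1$, so we assume that $a=l-1\geqslant1$. Let $m:=j+s$ and $b:=C_{j+1}z_{j+1,s-1}\in B$. If $s=1$, then $\delta b=0$. If $s\geqslant2$, then $\delta b=Y_{j+1,m-1}C_{j+1}(L_m-q^{j+1})z_{j+1,s-2}$, and
\[
C_{j+1}L_m=L_{m-1}C_{j+1}+(q-1)T_{m-2}\cdots T_{j+1}C_mL_m.
\]
So $\delta b\in B+\sH'L_nz_{j+1,s-2}$, which lies in $G$ by the first case. Hence $\partial b\in G$.

By the second part of Lemma \ref{lem:sym}, $\partial b=q^j\sum_{i=1}^{j+1}C_{j+1}T_i^{-1}\cdots T_j^{-1}g(L_{j+1})z$. Since $T_j^{-1}L_{j+1}=q^{-1}L_jT_j$, the element $T_j^{-1}g(L_{j+1})$ is a linear combination of elements $L_j^{c'}L_{j+1}^ch$ with $c\leqslant l-2$ and $h\in\{1,T_j\}$. By \eqref{eq:CL}, the terms with $i\leqslant j$ therefore lie in $\sF_{l-2}z$. It follows that $C_{j+1}L_{j+1}^{l-1}z\in G$, and so $L_n^{l-1}T_{n-1}^{-1}\cdots T_{j+1}^{-1}z\in G$. Up to sign this is $L_n^{l-1}T_{n-1}^{-1}\cdots T_m^{-1}z$, and we conclude by \eqref{eq:inv} and the first case.

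\item \emph{The vector $L_n^aC_jz$, where $j\geqslant1$.} We have $C_jL_j^az=q^{(j-1)a}C_jz\in B$. We now apply \eqref{eq:CL}, \eqref{eq:inv} and the two previous cases.\qedhere
\end{enumerate}
\end{proof}

\section{Spectral sequences}\label{sec:ss}

If $Z$ is empty, then the Morita equivalence of Dipper and Mathas \cite{DM} gives $\cM_n\cong\cU_n$. We assume from now on that $Z$ is non-empty, so that $l\geqslant2$. We are in \emph{Case I} if $Z\neq\{-1\}$, and in \emph{Case II} if $Z=\{-1\}$.

\subsection{The first differentials}

For a bounded complex with terms $C_p$, and a module $N$, truncation gives a spectral sequence with first page $E_1^p=\Ext^*(C_p,N)$, converging to $\Ext^*(C,N)$. A class of degree $i$ in column $p$ has total degree $i+p$, and $d_r$ raises $p$ by $r$. The construction is natural in $C$, and is compatible with composition by classes in $\Ext^*(N,N')$. An element of $E_1$ is a \emph{permanent cycle} if it is killed by every differential. All our spaces are finite-dimensional in each degree.

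Let $N$ be a one-dimensional $\sH_n$-module on which $T_0$ acts as $\zeta$ and the other generators act as $q$. For $C=P$ we obtain a spectral sequence $E(N)$ converging to $\Ext^*_{\sH_n}(\F,N)$, with
\[
E_1^{j,s}(N)=\Ext^*_{\sH_j}(\F,N)\otimes\cV_s\otimes\cU_u\qquad\text{in column }2j+s.
\]
The maps $\partial$ and $\delta$ are composites of the homomorphisms listed in Subsection \ref{ss:transfer}. So, up to non-zero scalars, the two components of $d_1$ on $E_1^{j,s}(N)$ are
\begin{equation}\label{eq:d1}
\partial^*=\tau_j\otimes\res\otimes1,\qquad \delta^*=(\zeta q^s-1)\cdot1\otimes\tau'_s\otimes\res,
\end{equation}
where $\tau_j$ is the transfer defined by $\theta_j$. We write $E:=E(\F)$. In this case $\delta^*=0$, by Corollary \ref{cor:A}.

We compare $P$ with its level one quotient $Q=Q(n):=\sA_n\otimes_{\sH_n}P$, formed along $\pi$. Let $Q^\circ$ be the complex given by Lemma \ref{lem:complex} for $g=1$, and let $\partial^\circ$ be its map $\partial$. Then $Q$ and $Q^\circ$ have the same terms and the same $\delta$. Since $\pi(m_{j+1})=g(q^j)X_j\pi(x_{1,j})\,g(1)\cdots g(q^{j-1})$ comes from the identity $X_jg(L_{j+1})x_{1,j}=g(q^j)X_jx_{1,j}$ in $\sA_n$, the same identity gives
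\[
\partial=g(q^j)\,\partial^\circ:Q_{j+1,s-1}\to Q_{j,s}.
\]
We call the terms with a fixed $j$ the $j$th \emph{row}. A \emph{segment} is a maximal interval $[a,b]\subseteq[0,n]$ such that $g(q^j)\neq0$ for $a\leqslant j<b$. Then $b-a\leqslant e-1$. The complex $Q$ is the direct sum of its segments, and after rescaling the rows, each segment is the corresponding subquotient of $Q^\circ$.

Let $\bar E$ be the spectral sequence converging to $\Ext^*_{\sA_n}(Q,\F)$, so that $\bar E_1^{j,s}=\cU_j\otimes\cV_s\otimes\cU_u$. Inflation along $\pi$, followed by pullback along $P\to Q$, gives a map $\bar E\to E$. On the first page it is inflation on the first tensor factor and the identity on the others.

Put $\rho:=2$ in Case I and $\rho:=e$ in Case II. We define $\cU_s$-submodules $K^{j,s}\subseteq\cV_s$, which do not depend on $n$, by
\[
K^{j,s}:=\begin{cases}
\cV_s&\text{if }c_j=0,\\
\ker\kappa&\text{in Case II, if $j\equiv s\equiv0$ and $s>0$},\\
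\ker(\res:\cV_s\to\cV_{s-1})&\text{otherwise}.
\end{cases}
\]

\begin{lem}\label{lem:pages}
Suppose that $\res:\cM_{j+1}\to\cM_j$ is surjective for all $j<n$.
\begin{enumerate}
\item The elements of $E_1$ killed by all $d_r$ with $r<\rho$ form the subspace $\bigoplus_{j,s}\cM_j\otimes K^{j,s}\otimes\cU_u$.
\item In Case I, $E_2$ is the sum of those $E_1^{j,s}$ for which either $j$ is critical and $s\equiv0$, or $j+1$ is critical and $s\equiv1$.
\item In Case II, $E_e$ is the sum of the spaces $\cM_j\otimes K^{j,s}\otimes\cU_u$ with $j\equiv s\equiv0$.
\end{enumerate}
The same statements hold unconditionally for $\bar E$, with $\cU_j$ in place of $\cM_j$.
\end{lem}

\begin{proof}
Since $\tau_j\circ\res=c_j$ and $\res$ is surjective, $\tau_j$ is bijective if $c_j\neq0$ and zero otherwise. Suppose that $e=2$. In Case I every $c_j$ vanishes. In Case II, $c_j\neq0$ exactly when $j$ is even. The maps $\res:\cV_s\to\cV_{s-1}$ are all surjective, and for even $s>0$ they may be identified with $\kappa$. This proves the lemma for $e=2$.

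Now let $e\geqslant3$. Then $\res:\cV_s\to\cV_{s-1}$ is bijective if $s\equiv1$ and zero otherwise, which settles Case I. In Case II, it shows that $E_2$ consists of the terms with $(j,s)\equiv(0,0)$ or $(-1,1)$. These lie in columns congruent to $0$ and $-1$, so the next differential to consider is $d_{e-1}$, from the former terms to the latter. We claim that it is zero on $E_1^{j,0}$, and that for $s>0$ it is the map
\begin{equation}\label{eq:de}
(\text{a bijection})\otimes\kappa\otimes1:\ \cM_j\otimes\cV_s\otimes\cU_u\longrightarrow\cM_{j+e-1}\otimes\cV_{s-e+1}\otimes\cU_u,
\end{equation}
where $\cV_{s-e+1}$ is identified with $\cV_{s-e}$. The lemma then follows from Corollary \ref{cor:A}.

Fix $j\equiv s\equiv0$. The terms $P_{j',s'}$ with $j'\geqslant j$ and $j'+s'\geqslant j+s$ form a quotient complex, in which those with $j'+s'=j+s$ form a subcomplex $C$. On the second page for this quotient, the only possible term in column $2j+s+e-1$ is the one indexed by $(j+e-1,s-e+1)$. So we may suppose that $s>0$, compute in $C$, and take $u=0$. We use two chain maps.

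The first goes from $C$ to $\sH_{j+s}\otimes_{\sH_j\otimes\sA_s}(\F\boxtimes\Lambda^s)$. The $i$th terms of these complexes are the left ideals generated by $m_{j+i}\,y_{j+i+1,j+s}$ and by $m_j\,x_{j+1,j+i}\,y_{j+i+1,j+s}$. Both differentials are then right multiplication by the same element, so inclusion is a chain map. It is the identity for $i=0$. For $i=e-1$, it induces a transfer $\cM_j=\cM_j\otimes\cU_{e-1}\to\cM_{j+e-1}$ on the first factor. This transfer is bijective, since its composite with the bijective restriction map is $c_j\cdots c_{j+e-2}/[e-1]!\neq0$. We are thus reduced to computing $d_{e-1}:\cV_s\to\cV_{s-e+1}$ for the complex $\Lambda^s$.

The second map goes from $\sA_s\otimes_{\sA_e\otimes\sA_{s-e}}(\Lambda^e\boxtimes\sgn)$ to $\Lambda^s$, and sends generators to generators. It induces the restrictions $\cV_s\to W'\otimes\cV_{s-e}$ for $i=0$ and $\cV_{s-e+1}\cong\cV_{s-e}$ for $i=e-1$. For the complex $\Lambda^e$, the target of $d_{e-1}$ is $\F$, in degree zero, so $d_{e-1}$ vanishes on $W'$ outside degree $e-2$. It is non-zero in that degree, because $\Lambda^e$ is exact and no other differential can affect this class. This proves \eqref{eq:de}.

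For $\bar E$ the argument is the same, using the first part of Corollary \ref{cor:A}. The rows $j,\dots,j+e-1$ lie in one segment, so \eqref{eq:de} may be computed with $g=1$.
\end{proof}

\subsection{Degeneration in level one}

\begin{lem}\label{lem:rows}
For each $j$, the spectral sequence converging to $\cR^j:=\Ext^*_{\sA_n}(Q_{j,\bullet},\F)$ degenerates on its first page.
\end{lem}

\begin{proof}
First let $j=0$. In $\sA_n$ we have $y_{1,s+1}L_{s+1}=q^{-s}y_{1,s+1}$. So $\delta=(q^{-s}-1)\delta^\circ$ on $Q_{0,s+1}$, where
\[
\delta^\circ z_{0,s+1}:=Y_{1,s+1}z_{0,s}.
\]
By Lemma \ref{lem:sym}, $(\delta^\circ)^2=0$. The row is the direct sum of $Q_{0,0}$ and of the pieces with $ie+1\leqslant s\leqslant ie+e$. In such a piece, the first page is zero except at $s=ie+1$ and $s=ie+e$. The classes at the upper end are permanent cycles. Every class at the lower end is pulled back along $\delta^\circ:Q_{0,ie+1}\to Q_{0,ie}$, because $\tau'_{ie}\otimes\res$ is surjective. Since $\delta^\circ$ is a chain map from the piece to the single module $Q_{0,ie}$, these classes are permanent cycles too.

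For general $j$, put $r:=n-j$. Let $\widehat{\sH}_r$ be the affine Hecke algebra, defined like $\sH_r$ but without the polynomial relation on $T_0$. It is free over $\sA_r$. The formula for $\delta$ with $j=0$ makes the modules $\widehat{\sH}_r\otimes_{\sA_s\otimes\sA_{r-s}}(\sgn\boxtimes\F)$ into a complex $\widehat C$, by the proof of Lemma \ref{lem:complex}. The algebra $\sA_j\otimes\widehat{\sH}_r$ maps to $\sA_n$, by $T_i\mapsto T_{j+i}$ and $L_i\mapsto q^{-j}L_{j+i}$ on the second factor. After rescaling the generators, we get a chain map $\F\boxtimes\widehat C\to Q_{j,\bullet}$, and it induces an isomorphism on first pages. Hence the spectral sequence of $Q_{j,\bullet}$ is the tensor product of $\cU_j$ with that of $\widehat C$. By the same argument, the latter is the spectral sequence of the zeroth row of $Q(r)$.
\end{proof}

Thus $\cR^j$ is a filtered $\cU_n$-module, whose factors are the spaces $\bar E_1^{j,s}$. The map $\partial^\circ$ induces filtered maps $D_j:\cR^j\to\cR^{j+1}$ with $D_{j+1}D_j=0$. By \eqref{eq:d1}, $\gr D_j$ is zero if $j\equiv-1$, and is $(\text{a bijection})\otimes\res\otimes1$ otherwise.

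\begin{lem}\label{lem:strict}
In each degree, $D_j$ and $\gr D_j$ have the same rank. If $j\not\equiv0,-1$, then $\ker D_j=\im D_{j-1}$.
\end{lem}

\begin{proof}
If $e=2$, then $\gr D_j$ is surjective for even $j$. So is $D_j$, and hence $D_{j+1}=0$.

Let $e\geqslant3$. For $j\not\equiv-1$, the map $\gr D_j$ kills the factors with $s\equiv0$, and takes those with $s\equiv1$ isomorphically onto the factors of $\cR^{j+1}$ with $s\equiv0$. So the graded complex is exact at every $j\not\equiv0,-1$. The rank of a filtered map is at least that of its associated graded map. It follows that the complex itself is exact at such a $j$, and that the ranks agree for both $D_{j-1}$ and $D_j$.

It remains to show that $D_j=0$ when $j\equiv-1$. This map induces a map $\cR^j/\im D_{j-1}\to\ker D_{j+1}$. The factors of the source are those with $s\equiv1$, and the factors of the target are those with $s\equiv0$. By the last part of Corollary \ref{cor:A}, $\xi_n$ acts nilpotently on the source and injectively on the target. So the map is zero.
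\end{proof}

\begin{prop}\label{prop:model}
We have $\bar E_\rho=\bar E_\infty$.
\end{prop}

\begin{proof}
It suffices to show that, in each degree, $\Ext^*_{\sA_n}(Q,\F)$ has dimension at least that of $\bar E_\rho$. We filter $Q$ by its rows. This gives a second spectral sequence ${}'E$, with ${}'E_1^j=\cR^j$ and with first differential $g(q^j)D_j$. By Lemmas \ref{lem:rows} and \ref{lem:strict}, ${}'E_2$ and $\bar E_2$ have the same dimension in each row and each total degree.

Consider a differential ${}'d_r$ from row $j$ to row $j+r$, with $r\geqslant2$. It is zero unless both rows lie in one segment, which forces $r\leqslant e-1$. In that case we may compute it in $Q^\circ$. If $j\not\equiv0,-1$, then each class in its source is represented in $\ker D_j=\im D_{j-1}$. Such a class extends to all later rows of $Q^\circ$, so ${}'d_r=0$. The values of ${}'d_r$ are represented in $\ker D_{j+r}$, since boundaries are cycles in the spectral sequence of $Q^\circ$. If $j+r\not\equiv0,-1$, this kernel is $\im D_{j+r-1}$, so again ${}'d_r=0$.

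We are left with $j\equiv0$ and $r=e-1\geqslant2$. Then $g(q^i)\neq0$ for $0\leqslant i\leqslant e-2$, so we are in Case II. In all other situations ${}'E_2={}'E_\infty$, and we are done. In Case II with $e\geqslant3$, let $a_i$ and $b_i$ be the dimensions in total degree $i$ of the parts of ${}'E_2$ in the rows $j\equiv0$ and $j\equiv-1$. Then $\dim\Ext^i_{\sA_n}(Q,\F)\geqslant a_i-b_{i+1}$. This is the dimension of $\bar E_e$ in degree $i$, because \eqref{eq:de} is surjective.
\end{proof}

\section{The cohomology of $\sH_n$}\label{sec:coh}

\subsection{Degeneration and generators}

We now transport Proposition \ref{prop:model} from $Q$ to $P$. By a \emph{level one class} we mean an element of the image of $\Ext^*_{\sA_n}(Q,\F)\to\cM_n$.

\begin{thm}\label{thm:main}
The following hold for every $n$.
\begin{enumerate}
\item The map $\res:\cM_n\to\cM_{n-1}$ is surjective.
\item We have $E_\rho=E_\infty$.
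\item The algebra $\cM_n$ is generated by the level one classes.
\end{enumerate}
\end{thm}

\begin{proof}
We prove the three statements together by induction on $n$, the case $n=0$ being trivial.
\begin{enumerate}
\item By Lemma \ref{lem:pages} and Proposition \ref{prop:model}, the permanent cycles in $\bar E_1$ form the space $\bigoplus\cU_j\otimes K^{j,s}\otimes\cU_u$. The chain map $Q(n-1)\to Q(n)$ induces $1\otimes1\otimes\res$ on first pages, so it is surjective on permanent cycles. Hence it induces a surjection on $\Ext^*(-,\F)$. Thus every level one class in $\cM_{n-1}$ is a restriction from $\cM_n$, and these classes generate $\cM_{n-1}$ by induction.

\item Lemma \ref{lem:pages} now applies to $E$, and we must show that $\cM_j\otimes V$ consists of permanent cycles, where $V:=K^{j,s}\otimes\cU_u$. The elements of $1\otimes V$ are permanent cycles, since they come from permanent cycles in $\bar E_1$. The permanent cycles form an $\cM_n$-submodule of $E_1$, where $\cM_n$ acts on $E_1^{j,s}$ through its restriction to $\cM_j\otimes\cU_s\otimes\cU_u$.

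Let $\alpha\in\cM_j$ have degree $i$. By the first part, it is the restriction of some $\tilde\alpha\in\cM_n$. Then
\[
\tilde\alpha\cdot(1\otimes v)\in\alpha\otimes v+\cM_j^{<i}\otimes V\qquad(v\in V).
\]
By induction on $i$, the module $\cM_j\otimes V$ is generated by $1\otimes V$, as required.

\item We have just seen that the $p$th factor in the filtration of $\cM_n$ is spanned by products $\tilde\alpha\beta$, where $\beta$ is a level one class of filtration at least $p$. If $p=0$, then $j=0$ and we may take $\tilde\alpha=1$. If $p>0$, then $\beta$ has positive degree, so $\tilde\alpha$ has smaller degree than the product. The statement follows by induction on the degree.\qedhere
\end{enumerate}
\end{proof}

We write $\mathrm P(V)$ for the Poincar\'e series of a graded space $V$, and $h_n:=\mathrm P(\cM_n)$. We put
\[
\Omega_0(x):=\prod_{i\geqslant1}\frac{(1+xt^{\omega i-1})(1+xt^{\omega i+1})}{(1-xt^{\omega i})^2},\qquad
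\Omega(x):=\prod_{k\geqslant0}\Omega_0(t^{2ek}x).
\]
By Proposition \ref{prop:A}, $\Omega_0$ is the generating function of the symmetric powers of $W^{>0}\oplus W'\langle e\rangle$. Hence
\begin{equation}\label{eq:gen}
\sum_{s\equiv0}t^s\,\mathrm P(\cV_s)x^s\cdot\sum_{u\geqslant0}\mathrm P(\cU_u)x^u=\frac{\Omega_0(x^e)}{1-x}.
\end{equation}

\subsection{Case I: $Z\neq\{-1\}$}

\begin{thm}\label{thm:I}
Suppose that $g(q^j)=0$ for some $j\not\equiv-1$. Then
\[
\sum_{n\geqslant0}h_nx^n=\Omega(x^e)\sum_{n\geqslant0}x^n\prod_{\substack{1\leqslant i\leqslant n\\ i\ \mathrm{critical}}}\frac{1+t^{2i-1}}{1-t^{2i}}.
\]
\end{thm}

\begin{proof}
For a series $f=\sum_nf_nx^n$, let
\[
\Phi(f):=\frac1{1-x}\sum_{i\geqslant0\ \mathrm{critical}}(t^{2i}f_i+t^{2i-1}f_{i-1})x^i,\qquad f_{-1}:=0.
\]
By Theorem \ref{thm:main}, Lemma \ref{lem:pages} and \eqref{eq:gen}, the series $h:=\sum_nh_nx^n$ satisfies $h=\Omega_0(x^e)\Phi(h)$. This equation and the value $h_0=1$ determine $h$, since $h_n$ enters the coefficient of $x^n$ on the right only as $t^{2n}h_n$.

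Let $f$ be the second factor in the statement. Comparing consecutive coefficients shows that $f=\Phi(f)$. Criticality depends only on the residue modulo $e$, so $\Phi(x^{ke}f)=(t^{2e}x^e)^k\Phi(f)$ for all $k\geqslant0$. Since $\Omega(x)=\Omega_0(x)\Omega(t^{2e}x)$, the series $\Omega(x^e)f$ satisfies the equation for $h$.
\end{proof}

Letting $n$ tend to infinity, and using the first part of Theorem \ref{thm:main}, we obtain the stable cohomology.

\begin{cor}
In Case I, the Poincar\'e series of $\varprojlim\cM_n$ is $\Omega(1)\prod_i(1+t^{2i-1})/(1-t^{2i})$, where $i$ runs over the positive critical integers.
\end{cor}

\begin{ex}
Let $e$ be even, and consider type $B_n$ with equal parameters. After rescaling $T_0$ by $q^{-1}$, the root of $g$ is $-q^{-1}=q^{e/2-1}$. We are in Case I, and the critical integers are the multiples of $e/2$. This gives the formula in the introduction. For $n=e$, it reads
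\[
h_e=\frac{(1+t^{e-1})(1+t^{2e-1})}{(1-t^e)(1-t^{2e})}+\frac{t^{2e-3}(1+t)^2}{(1-t^{2e-2})(1-t^{2e})}.
\]
When $e=2$ this simplifies to $(1-t)^{-2}$, in agreement with the fact that the principal block is then isomorphic to $\F[X,Y]/(X^2,Y^2)$.
\end{ex}

\subsection{Case II: $Z=\{-1\}$}

\begin{thm}\label{thm:II}
Suppose that $q^{-1}$ is a root of $g$, and that no other power of $q$ is. Then
\[
\sum_{n\geqslant0}h_nx^n=\frac{1-x^e}{1-x}\,\Omega(x^e)\prod_{k\geqslant0}\frac{1-x^et^{2ek+\omega}}{1-x^et^{2ek}}.
\]
\end{thm}

\begin{proof}
Replacing $\cV_s$ with $K^{0,s}$ in \eqref{eq:gen} removes one generator of degree $\omega$, and so multiplies the right-hand side by $1-x^et^\omega$. By Theorem \ref{thm:main} and Lemma \ref{lem:pages},
\[
\sum_{n\geqslant0}h_nx^n=\frac{(1-x^et^\omega)\,\Omega_0(x^e)}{1-x}\sum_{j\equiv0}t^{2j}h_jx^j.
\]
Hence $h_n$ depends only on $\lfloor n/e\rfloor$. Moreover, the series $\tilde h(x):=\sum_mh_{me}x^m$ satisfies
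\[
\tilde h(x)=\frac{1-xt^\omega}{1-x}\,\Omega_0(x)\,\tilde h(t^{2e}x).
\]
Iterating this equation gives the result.
\end{proof}

\begin{ex}\label{ex:II}
Let $e=2$ and $g(X)=X+1$. Then
\[
h_2=h_3=\frac{1+t^3}{(1-t)(1-t^4)}.
\]
This is the Poincar\'e series of $\Sym^2W$, as it should be, since here $\sH_2\cong\sA_2^{\otimes2}\rtimes\mathfrak S_2$.
\end{ex}

\subsection{Type $D$}

Let $e$ be even and $g(X)=X+1$, so that $Z=\{e/2\}$. We are in Case I if $e\geqslant4$ and in Case II if $e=2$, and in both situations $\rho=2$. For $n\geqslant2$, the Hecke algebra $\sD_n$ of type $D_n$ is the subalgebra of $\sH_n$ generated by $T_0T_1T_0,T_1,\dots,T_{n-1}$, and $\sH_n=\sD_n\oplus T_0\sD_n$. Let $\F^-$ be the twist of $\F$ by the automorphism $T_0\mapsto-T_0$. The trivial $\sD_n$-module coinduces to $\F\oplus\F^-$, so
\[
H^*(\sD_n)\cong\cM_n\oplus\cN_n,\qquad\text{where }\cN_n:=\Ext^*_{\sH_n}(\F,\F^-).
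\]
The central element $L_1+\dots+L_n$ acts on $\F$ and $\F^-$ as $[n]$ and $-[n]$. Hence $\cN_n=0$ unless $n\equiv0$.

\begin{lem}\label{lem:gamma}
Let $n\equiv0$ be positive. Then there are classes $\gamma\in\cN_n$ and $\gamma'\in\Ext^*_{\sH_n}(\F^-,\F)$ that restrict to $\xi_n$ on $\sA_n$.
\end{lem}

\begin{proof}
Let $C$ be the complex with terms $Q_{0,s}$ for $0\leqslant s\leqslant e/2$, and with differentials $-(q^{-s}+1)\delta^\circ:Q_{0,s+1}\to Q_{0,s}$. We regard it as a complex of $\sH_n$-modules through the map $\pi^-:\sH_n\to\sA_n$ with $T_0\mapsto-1$. Send $z_{0,s}\in P$ to $z_{0,s}\in C$ for $s\leqslant e/2$, and send all other generators to zero. This is a chain map $P\to C$, because $g(-1)=0$ and $q^{-e/2}+1=0$.

The spectral sequence converging to $\Ext^*_{\sA_n}(C,\F)$ has only the columns $s=0$ and $s=1$. Its differential is a multiple of $\tau'_0\otimes\res$, which kills $\xi_n$. So $\xi_n$ extends to $C$. Inflating along $\pi^-$ and pulling back to $P$ gives $\gamma$. We obtain $\gamma'$ by twisting.
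\end{proof}

\begin{thm}\label{thm:D}
Let $e$ be even and $n\geqslant2$. The Poincar\'e series of $H^*(\sD_n)$ is the sum of $h_n$ and the coefficient of $x^n$ in $\Omega(x^e)$. Here $h_n$ is given by Theorem \ref{thm:I} with $Z=\{e/2\}$ if $e\geqslant4$, and by Theorem \ref{thm:II} if $e=2$.
\end{thm}

\begin{proof}
Let $n\equiv0$, and consider $E^-:=E(\F^-)$. In \eqref{eq:d1} we have $\partial^*=0$, since one of $\cN_j$ and $\cN_{j+1}$ is zero. By Corollary \ref{cor:A}, $\delta^*$ is surjective for $s\equiv0$ and zero otherwise. Therefore
\[
E_2^-=\bigoplus_{j\equiv s\equiv0}\cN_j\otimes\cV_s\otimes\Sym^{u/e}(W^{>0}).
\]
Suppose that $E_2^-=E_\infty^-$ for all $n$. Then the series $f(x):=\sum_m\mathrm P(\cN_{me})x^m$ satisfies $f(x)=\Omega_0(x)f(t^{2e}x)$, so $f=\Omega$ and the theorem follows.

Let $\cE_n:=\Ext^*_{\sH_n}(\F^-,\F^-)$. Restriction $\cE_n\to\cU_n$ is surjective, being split by inflation along $\pi^-$. We call a graded $\cE_n$-module \emph{good} if it has a descending filtration by graded submodules, with zero intersection, such that on each factor $\cE_n$ acts through $\cU_n$ and $\xi_n$ acts injectively. Submodules and extensions of good modules are good. We prove by induction on $n$ that $E_2^-=E_\infty^-$ and that $\cN_n$ is good. This is clear for $n=0$, so let $n>0$.

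The summands of $E_2^-$ with $j<n$ are good, by induction and because $\xi_n$ restricts to $\xi_j\otimes\xi_s\otimes\xi_u$. These summands make up the columns $p<2n$. The class $\eta:=\gamma\gamma'\in\cE_n$ restricts to $\xi_n^2$, so it acts injectively on any good module. Composition with $\gamma'$ and with $\gamma$ gives maps of spectral sequences $E^-\to E\to E^-$, and $E_2=E_\infty$ by Theorem \ref{thm:main}. Hence $\eta$ takes every $d_1$-cycle of $E^-$ to a permanent cycle. So $\eta$ annihilates the image of $d_r$ for every $r\geqslant2$. By induction on $r$, no such differential has non-zero image in a column $p<2n$.

The last column of $E_1^-$ is $\cN_n$ itself. Its map to the abutment is an $\cE_n$-linear map $\chi:\cN_n\to\cN_n$ of degree $2n$. By the previous paragraph, $\cN_n/\im\chi$ is good, and $\ker\chi$ is killed by a power of $\eta$. Suppose that $\cN_n$ has a non-zero homogeneous element killed by a power of $\eta$, and choose one, $\alpha$, of least degree. Then $\alpha=\chi(\beta)$ for some $\beta$ of smaller degree. A power of $\eta$ takes $\beta$ into $\ker\chi$, so a higher power kills $\beta$, a contradiction. Thus $\ker\chi=0$, and so $E_2^-=E_\infty^-$. Finally, the images of the powers of $\chi$ filter $\cN_n$ with factors isomorphic to shifts of $\cN_n/\im\chi$. Hence $\cN_n$ is good.
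\end{proof}

\begin{ex}
Let $e=2$. By Example \ref{ex:II}, the Poincar\'e series of $H^*(\sD_2)$ is
\[
\frac{1+t^3}{(1-t)(1-t^4)}+\frac{t(1+t)^2}{(1-t^2)(1-t^4)}=\frac1{(1-t)^2},
\]
and that of $H^*(\sD_3)$ is $\mathrm P(\Sym^2W)$. For $e=4$, the series for $\sD_3$ is $(1+t^5)/(1-t^6)$. All three agree with Proposition \ref{prop:A} under the isomorphisms $\sD_2\cong\sA_2\otimes\sA_2$ and $\sD_3\cong\sA_4$.
\end{ex}

Together with the results of \cite{BEM} for odd $e$, Theorems \ref{thm:I} and \ref{thm:D} determine the cohomology groups of the Iwahori--Hecke algebras of all classical types, at every root of unity in characteristic zero.

\end{document}
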